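\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf H\"older continuity for randomly perturbed parabolic systems\\ from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
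Beck and Flandoli proved that weak solutions of nonlinear parabolic systems of Kalita type remain H\"older continuous, with probability one, under a gradient-dependent It\^o noise of limited size. We give a short proof of their theorem under the same assumptions and with the same threshold for the noise. It rests on one energy estimate for first difference quotients, and needs neither second derivatives of the solution nor an iteration. In dimension $n\ge3$ the H\"older exponent is uniform over all admissible noises. An example shows that this uniformity, which is part of the original statement, is false for $n=2$.
\end{abstract}

\section{Introduction}

Weak solutions $u\colon D\times[0,T]\to\R^N$, $D\subset\R^n$, of uniformly parabolic systems
\[
\partial_t u=\diverg A(x,t,u,Du),\qquad u|_{t=0}=u_0,
\]
need not be continuous when $N>1$. Singularities can form from regular data even for linear systems with measurable coefficients, as shown by Star\'a and John \cite{SJ} for $n\geq3$ and by Mooney \cite{Mo} for $n=2$. On the positive side, Koshelev \cite{Ko} and Kalita \cite{Ka} obtained H\"older continuity when $A$ is regular in $x$ and its derivative in the gradient variable is close to a multiple of the identity.

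Beck and Flandoli \cite{BF} carried Kalita's theorem over to systems driven by a Brownian motion. For a linear drift their result takes the following form.

\begin{theorem}[\cite{BF}]\label{model}
Let $u_0\in W^{1,q}(D,\R^N)$ with $q>n$. Let $A(x,t)$ be $C^1$ in $x$ and measurable in $t$, with
\[
A\xi\cdot\xi\ge\lambda_0|\xi|^2,\qquad |A\xi|\le\lambda_1|\xi|,\qquad |D_xA|\le L,\qquad \lambda_0/\lambda_1>1-2/n .
\]
If the Lipschitz constant of $H$ is small in terms of $n,\lambda_0,\lambda_1$, then every weak solution of
\[
du=\diverg(A(x,t)Du)\,dt+H(Du)\,dB_t,\qquad u|_{t=0}=u_0,
\]
is almost surely locally H\"older continuous on $D\times[0,T]$, with an exponent depending only on $n,\lambda_0,\lambda_1,q$.
\end{theorem}

The main theorem of \cite{BF} covers nonlinear random vector fields with lower order terms of critical growth, and gives an explicit threshold for the noise. It is Theorem~\ref{main} below. The proof in \cite{BF} first derives a weighted energy estimate, then the existence of $D^2u$, and then raises the integrability of $Du$ by a Moser-type iteration. Each round requires a new random weight, a stopping argument and a probabilistic criterion for weak differentiability. We know of no other proof. Related work such as \cite{DMH} on scalar equations, or \cite{BV} on extrapolation in the variational setting, concerns different hypotheses.

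Our aim is to reach an exponent $p>n$ in one step. From \cite{Ka,BF} we retain the idea of testing difference quotients with truncated powers, and the kind of algebraic inequality which makes this test coercive. Three observations replace the rest.
\begin{enumerate}
\item[(i)] We estimate $u$ and all its difference quotients together, as one vector $U_h$. The lower order terms, and the error from a suitable cut-off, are then bounded by $b|U_h|$ with $b\in L^{n+2}$, plus data, plus the error $|U_h-(u,Du)|$. A coefficient in $L^{n+2}$ can be absorbed at every exponent $p$, so no bootstrap is needed.
\item[(ii)] The last error tends to zero in $L^2$, which suffices as long as the truncation is fixed. Letting $h\to0$ before removing the truncation therefore avoids second derivatives.
\item[(iii)] It\^o's formula for the logarithm of the energy gives a pathwise bound by an exponential local martingale, so no moments of the solution are required. This is an elementary form of the stochastic Gronwall lemma, compare \cite{Sc}.
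\end{enumerate}

One point of the statement needs a correction. In \cite{BF} (we refer to the arXiv version) the H\"older exponent is asserted to be independent of the size of the noise, but the exponent produced by the proof tends to zero as the noise approaches the threshold. We prove the asserted independence for $n\ge3$. For $n=2$ it is false, as we show in Section~\ref{sec-plane}. That section is not used in the proof of the theorem, which occupies Sections~\ref{sec-prelim}--\ref{sec-proof}.

\section{Setting and assumptions}

Let $n\ge2$, let $D\subset\R^n$ be a bounded regular domain, and put $D_T=D\times(0,T)$. Let $B$ be an $n'$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$. We study
\begin{equation}\label{eq}
du=\diverg A(x,t,u,Du)\,dt+H(x,t,Du)\,dB_t,\qquad u|_{t=0}=u_0 .
\end{equation}
The random fields $A$ and $H$ take values in $\R^{nN}$ and $\R^{n'N}$ and are progressively measurable. The field $A$ is differentiable in $x,u,z$, and $H$ is $C^1$ in $x$. We fix constants $\kappa,L>0$, $L_H\ge0$, $\nu\in(0,1]$ and $a>n+2$, and write
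\[
\delta:=\sqrt{1-\nu^2}.
\]
Almost surely, for all values of the arguments, we require
\begin{equation}\label{assA}
\left\{\begin{aligned}
|A(x,t,u,z)|&\le L\big(|z|+|u|^{\frac{n+2}n}+f^{\frac a2}(x,t)\big),\\
|\xi-\kappa D_zA(x,t,u,z)\xi|&\le\delta|\xi|,\\
|D_uA(x,t,u,z)|&\le L\big(|z|^{\frac2{n+2}}+|u|^{\frac2n}+f(x,t)\big),\\
|D_xA(x,t,u,z)|&\le L\big(|z|+|u|^{\frac{n+2}n}+f^2(x,t)\big),
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{assH}
\left\{\begin{aligned}
|H(x,t,z)-H(x,t,\tilde z)|&\le L_H|z-\tilde z|,\\
|H(x,t,z)|&\le L\big(f_H(x,t)+|z|\big),\\
|D_xH(x,t,z)|&\le L\big(f_H^{\frac a{a-2}}(x,t)+|z|\big).
\end{aligned}\right.
\end{equation}
Here $f,f_H\ge0$ are random functions lying in $L^a(D_T)$ with probability one. These are the hypotheses of \cite{BF}, except that we need neither the adaptedness of $f$ nor a moment of $f_H$. Matrices carry the Euclidean norm, and we abbreviate $A[u]=A(x,t,u,Du)$ and $H[u]=H(x,t,Du)$.

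Let $V^2=L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{L^{2(n+2)/n}}\le C\,\|v\|_{W^{1,2}}^{\frac n{n+2}}\,\|v\|_{L^2}^{\frac2{n+2}},
\end{equation}
in which $\|v\|_{W^{1,2}}$ may be replaced by $\|Dv\|_{L^2}$, and $C$ depends only on $n$, if $v$ has compact support. It shows that paths in $V^2(D_T)$ belong to $L^{2(n+2)/n}(D_T)$, so that $A[u]$ and $H[u]$ lie in $L^2(D_T)$.

\begin{definition}
A weak solution of \eqref{eq} is a progressively measurable process $u$, with almost all paths in $V^2(D_T,\R^N)$, such that for each $t\in[0,T]$, almost surely,
\[
\langle u(t)-u_0,\varphi\rangle=-\int_0^t\langle A[u],D\varphi\rangle\,ds+\int_0^t\langle\varphi,H[u]\,dB_s\rangle
\qquad\text{for all }\varphi\in W^{1,2}_0(D,\R^N).
\]
\end{definition}

Other equations are understood in the same weak sense. As usual, regularity of $u$ means regularity of a version of $u$.

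\section{Preliminaries}\label{sec-prelim}

From stochastic analysis we use only the finite-dimensional It\^o formula, the stochastic Fubini theorem, the maximal inequality for nonnegative supermartingales, and the Hilbert space versions of the Burkholder--Davis--Gundy inequality and of Kolmogorov's criterion; see \cite{DZ}.

\subsection{It\^o formula}

The following formula is standard (compare \cite{Kr}). We include the proof for vector-valued processes. The matrix $D^2\Phi$ acts on each column of $Dw$ and of $G$.

\begin{lemma}\label{ito}
Let $w,F,F_0,G$ be progressively measurable and vanish outside a fixed compact subset of $\R^n$. Assume that $w$ is $\R^d$-valued with paths in $V^2$, that $F,F_0,G$ have paths in $L^2(\R^n\times(0,T))$, and that
\begin{equation}\label{lin}
dw=(\diverg F+F_0)\,dt+G\,dB_t,\qquad w(0)=w_0\in L^2 .
\end{equation}
Let $\Phi\in C^2(\R^d)$ have bounded second derivatives, with $\Phi(0)=0$ and $D\Phi(0)=0$. Then almost surely $\int\Phi(w(t))\,dx=X_t$ for a.e.\ $t$, where
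\begin{gather*}
X_t=\int\Phi(w_0)\,dx+\int_0^tZ\,ds+M_t,\qquad M_t=\int_0^t\langle D\Phi(w),G\,dB_s\rangle,\\
Z=\int\Big(-D^2\Phi(w)Dw\cdot F+D\Phi(w)\cdot F_0+\tfrac12D^2\Phi(w)G\cdot G\Big)\,dx .
\end{gather*}
\end{lemma}

\begin{proof}
Mollify \eqref{lin} in space at scale $1/j$, and mark mollified quantities by an index $j$. For each $x$, the process $w_j(x,\cdot)$ has a version which is an It\^o process in $\R^d$. Apply It\^o's formula, integrate in $x$ by the stochastic Fubini theorem, and integrate by parts. This proves the claim for $w_j$.

As $j\to\infty$, the functions $w_j,Dw_j,F_j,F_{0,j},G_j$ converge pathwise in $L^2$, and $D^2\Phi(w_j)$ converges boundedly in measure. Hence $Z_j\to Z$ in $L^1(0,T)$. The integrands of $M_j$ converge for a.e.\ $t$ and are dominated by $C\|w(t)\|_{L^2}\|G(t)\|_{L^2}\in L^2(0,T)$. Hence $M_j\to M$ uniformly in $t$, in probability. Finally, $\int\Phi(w_j(t))\,dx\to\int\Phi(w(t))\,dx$ whenever $w(t)\in L^2$.
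\end{proof}

\subsection{From spatial regularity to H\"older continuity}

As in \cite{BF}, continuity in time comes from interpolation. We interpolate with $W^{-1,2}$ instead of $L^2$, because there the weak formulation already provides what is needed.

\begin{lemma}\label{holder}
Let $u$ be a weak solution of \eqref{eq} and let $p>n$. Suppose that $\esssup_t\|u(t)\|_{W^{1,p}(Q)}<\infty$ almost surely, for every ball $Q\Subset D$. Then almost surely $u\in C^{0,\alpha}(D_c\times[0,T])$ for all $D_c\Subset D$, where $\alpha=\frac{1-n/p}{5(n+1)}$.
\end{lemma}

\begin{proof}
We work with the version
\[
u(t)=u_0+\int_0^t\diverg A[u]\,ds+I(t),\qquad I(t)=\int_0^tH[u]\,dB_s .
\]
It is continuous in $W^{-1,2}(D)$, and by Fubini's theorem it agrees almost surely with the given process for a.e.\ $t$. Fix a ball $Q\Subset D$. By continuity and weak compactness, the $W^{1,p}(Q)$ bound holds for every $t$. By Morrey's embedding, $u(t)$ is bounded in $C^{0,\gamma}(Q)$, where $\gamma=1-n/p$.

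The drift integral is $\frac12$-H\"older continuous in $W^{-1,2}(Q)$. Since $a>4$, the integral $\int_0^T\|H[u]\|_{L^2(Q)}^4\,dt$ is almost surely finite. If we stop $I$ when this integral reaches $k$, the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\[
E\|I(t)-I(s)\|_{L^2(Q)}^q\le C_q(k|t-s|)^{q/4}\qquad\text{for all }q\ge2 .
\]
By Kolmogorov's criterion, and since $k$ is arbitrary, almost every path of $u$ is $\frac15$-H\"older continuous in $W^{-1,2}(Q)$.

Let $Q'\Subset Q$, and compare $u(t)-u(s)$ with its mollification at a small scale $r$. For $x\in Q'$ we obtain
\[
|u(x,t)-u(x,s)|\le C(\omega)\big(r^\gamma+r^{-1-n/2}|t-s|^{1/5}\big).
\]
For small $|t-s|$ choose $r^{n+1}=|t-s|^{1/5}$. The right-hand side is then at most $2C(\omega)|t-s|^\alpha$. A covering argument finishes the proof.
\end{proof}

\subsection{An algebraic lemma}

For $p\ge2$ define the continuous function
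\[
c(p):=\min_{s\ge1}\Big(\frac{s^2+p-1}{p}-\delta s\Big).
\]
The next inequality is of Kantorovich type. It is a slightly sharper form of the one used in \cite{Ka,BF}.

\begin{lemma}\label{alg}
If $S$ is symmetric with eigenvalues in $[1,p-1]$, then $S\xi\cdot\xi-\delta|S\xi||\xi|\ge c(p)|\xi|^2$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$ and $s=|S\xi|\ge1$. The matrix $(S-1)(S-(p-1))$ is nonpositive, so $p\,S\xi\cdot\xi\ge s^2+p-1$.
\end{proof}

\section{Higher integrability of the gradient}

Throughout this section $p$ is an exponent with
\begin{equation}\label{pcond}
2<p\le a-2\qquad\text{and}\qquad 2c(p)>\kappa(p-1)L_H^2 .
\end{equation}

\subsection{An a priori estimate}

For $\eps\in(0,1]$ and $w\in\R^d$ put
\[
\Phi_\eps(w)=\int_0^{|w|}\frac{s^{p-1}}{1+\eps s^{p-2}}\,ds,\qquad \theta=\theta(w)=\frac{|w|^{p-2}}{1+\eps|w|^{p-2}} .
\]
Then $\Phi_\eps\in C^2$, and $\Phi_\eps(w)$ increases to $|w|^p/p$ as $\eps\downarrow0$. Moreover,
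\begin{equation}\label{phi}
D\Phi_\eps=\theta w,\qquad D^2\Phi_\eps=\theta S,\qquad \theta\le\min\{|w|^{p-2},\eps^{-1}\},\qquad\theta|w|^2\le p\,\Phi_\eps ,
\end{equation}
where $S=1+\frac{p-2}{1+\eps|w|^{p-2}}\frac{w\otimes w}{|w|^2}$ (and $S=1$ at $w=0$) has its eigenvalues in $[1,p-1]$.

\begin{lemma}\label{apriori}
Let $w,F,F_0,G$ be as in Lemma~\ref{ito}, with deterministic $w_0\in L^p$. Suppose that
\begin{equation}\label{struct}
|Dw-\kappa F|\le\delta|Dw|+R,\qquad |G|\le L_H|Dw|+R,\qquad |w||F_0|\le R\,(|Dw|+R),
\end{equation}
where $R=C_0(b|w|+g^2+r)$ with random functions $b\ge g\ge0$ and $r\ge0$. Then for each $\eps$ there is a random variable $Y\geq0$, with $P(Y>\lambda)\le1/\lambda$ for all $\lambda>0$, such that almost surely
\[
\esssup_t\int\Phi_\eps(w(t))\,dx\le\big(1+\|w_0\|_{L^p}^p\big)\,Y\exp\Big(C\int_0^T\!\!\int\big(b^{n+2}+g^{p+2}+\eps^{-1}r^2\big)\,dx\,dt\Big).
\]
The constant $C$ depends only on $n,p,\kappa,\nu,L_H,C_0$, and not on $\eps$.
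\end{lemma}

\begin{proof}
Let $X,Z,M$ be given by Lemma~\ref{ito} with $\Phi=\Phi_\eps$.

\step{1} Coercivity. By \eqref{struct} and Lemma~\ref{alg},
\begin{align*}
\kappa\,SDw\cdot F&\ge SDw\cdot Dw-|SDw|(\delta|Dw|+R)\ge c(p)|Dw|^2-(p-1)R|Dw|,\\
SG\cdot G&\le(p-1)(L_H|Dw|+R)^2,\\
D\Phi_\eps(w)\cdot F_0&\le\theta R\,(|Dw|+R).
\end{align*}
By \eqref{pcond} and Young's inequality there is therefore $c_0>0$ with
\begin{equation}\label{Z}
Z\le-c_0\int\theta|Dw|^2\,dx+C\int\theta R^2\,dx .
\end{equation}

\step{2} Lower order terms. The function $V=\theta^{1/2}|w|$ satisfies $V^2\le p\,\Phi_\eps(w)$ and $|DV|\le\frac p2\theta^{1/2}|Dw|$. Distinguishing the cases $|w|\ge g$ and $|w|<g$, we get $\theta g^4\le g^2V^2+g^{p+2}$. Hence
\[
\theta R^2\le C\big(b^2V^2+g^{p+2}+\eps^{-1}r^2\big).
\]
H\"older's inequality, \eqref{GN} and Young's inequality give, for any $\sigma>0$,
\[
\int b^2V^2\,dx\le C\|b\|_{L^{n+2}}^2\|DV\|_{L^2}^{\frac{2n}{n+2}}\|V\|_{L^2}^{\frac4{n+2}}
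\le\sigma\|DV\|_{L^2}^2+C_\sigma\|b\|_{L^{n+2}}^{n+2}\|V\|_{L^2}^2 .
\]
For small $\sigma$ the gradient term is absorbed in \eqref{Z}. Thus, for a.e.\ $t$,
\begin{equation}\label{Z2}
Z\le C(1+X)\int\big(b^{n+2}+g^{p+2}+\eps^{-1}r^2\big)\,dx .
\end{equation}

\step{3} The martingale. The process $X$ is continuous and nonnegative. With $K_t=\int_0^t(1+X)^{-1}dM$, It\^o's formula reads
\[
\log(1+X_t)=\log(1+X_0)+\int_0^t\frac{Z}{1+X}\,ds+K_t-\tfrac12[K]_t .
\]
Insert \eqref{Z2} and put $Y=\sup_{t\le T}\exp(K_t-\frac12[K]_t)$. This is the supremum of a nonnegative supermartingale starting at $1$, so $P(Y>\lambda)\le1/\lambda$.
\end{proof}

\subsection{Difference quotients}

\begin{proposition}\label{grad}
Assume \eqref{assA}, \eqref{assH} and \eqref{pcond}, and let $u$ be a weak solution of \eqref{eq} with $u_0\in W^{1,p}(D,\R^N)$. Then $\esssup_t\|u(t)\|_{W^{1,p}(Q)}<\infty$ almost surely, for every ball $Q\Subset D$.
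\end{proposition}

\begin{proof}
Constants $C$ are deterministic and independent of $h$ and $\eps$. We integrate the bounds \eqref{assA} along segments without further comment; recall that an everywhere differentiable function of one variable with integrable derivative is absolutely continuous.

\step{1} Normalization. We may assume that $D$ is a ball. Replace $f$ by $1+f+f_H$. Since $a/(a-2)<2$, the terms containing $f_H$ in \eqref{assH} are then at most $f^2$.

Next subtract from $A$ the mean of $A(\cdot,t,0,0)$ over $D$. This changes neither the equation, nor the derivatives of $A$, nor the property $A[u]\in L^2(D_T)$. By Poincar\'e's inequality and the bound on $D_xA$, we now have $\|A(\cdot,t,0,0)\|_{L^{a/2}}\le C\|f(t)\|_{L^a}^2$. After enlarging $f$ once more within $L^a(D_T)$, we may therefore assume
\begin{equation}\label{norm}
f\ge1,\qquad|A(x,t,0,0)|\le Lf^2 .
\end{equation}

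\step{2} The system for the difference quotients. Fix a ball $D'$ with $Q\Subset D'\Subset D$, and let $0<h<\dist(D',\partial D)$. For $1\le k\le n$ put $\tau_kv=v(\cdot+he_k)$ and $\triangle_kv=(\tau_kv-v)/h$. Let $\tau_0$ and $\triangle_0$ both be the identity. The vectors
\[
U_h=(\triangle_ku)_{k=0}^n,\qquad A_h=(\triangle_kA[u])_{k=0}^n,\qquad H_h=(\triangle_kH[u])_{k=0}^n
\]
satisfy $dU_h=\diverg A_h\,dt+H_h\,dB_t$ in $D'$. Let $U=(u,Du)$, and define on $D'$
\begin{gather*}
g^2=f^2+\sum_{k=1}^n\int_0^1f^2(\cdot+she_k)\,ds,\qquad r=|U_h-U|,\\
b=g+|U_h|^{\frac2{n+2}}+|Du|^{\frac2{n+2}}+\sum_{k=0}^n\tau_k\big(|u|^{\frac2n}+f\big).
\end{gather*}
Note that $b\ge g\ge1$. We claim that, for $0\le k\le n$,
\begin{align*}
|D\triangle_ku-\kappa\triangle_kA[u]|&\le\delta|D\triangle_ku|+C\big(b|\triangle_ku|+|Du|+|u|^{\frac2n}|u|+g^2\big),\\
|\triangle_kH[u]|&\le L_H|D\triangle_ku|+C\big(|Du|+g^2\big).
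\end{align*}
For $k\ge1$, pass from $(x+he_k,\tau_ku,\tau_kDu)$ to $(x,u,Du)$ by changing first the third argument, then the second, then the first. In the first move, use that $z\mapsto z-\kappa A$ is $\delta$-Lipschitz and that $H$ is $L_H$-Lipschitz. In the other two, use the bounds on $D_uA$, $D_xA$ and $D_xH$. For $k=0$, pass in the same way from $(x,u,Du)$ to $(x,0,0)$ and use \eqref{norm}; for $H$ the claim is the growth bound in \eqref{assH}.

Now $|u|^{2/n}|u|\le b|U_h|$ and $|Du|\le b|U_h|+r$. Taking the Euclidean norm with respect to $k$, we find
\begin{equation}\label{Uh}
\begin{aligned}
|DU_h-\kappa A_h|&\le\delta|DU_h|+C(b|U_h|+g^2+r),\\
|H_h|&\le L_H|DU_h|+C(b|U_h|+g^2+r).
\end{aligned}
\end{equation}

\step{3} Localization. Choose $\eta\in C_0^\infty(D',[0,1])$ with $\eta=1$ on $Q$, and put $m=\frac{n+2}2$ and $\zeta=\eta^{m+1}$. Then $w=\zeta U_h$ solves \eqref{lin} with
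\[
F=\zeta A_h,\qquad F_0=-A_hD\zeta,\qquad G=\zeta H_h .
\]
The inequality $y\le1+y^{1+1/m}$ for $y\geq0$ shows that
\begin{equation}\label{cut}
|D\zeta||U_h|\le C\eta^m|U_h|\le C\big(1+|U_h|^{1/m}|w|\big)\le C(g^2+b|w|).
\end{equation}
Since $Dw=\zeta DU_h+U_h\otimes D\zeta$, the first two inequalities of \eqref{struct} follow from \eqref{Uh} and \eqref{cut}. The third follows, after increasing $C_0$, from $|w||F_0|\le|D\zeta||U_h||F|$, from \eqref{cut}, and from $\kappa|F|\le2|Dw|+R$.

\step{4} Passage to the limit. Extend $b,g,r$ by zero. Difference quotients are bounded by derivatives in every $L^q$, and $p+2\le a$. Therefore $\|w_0\|_{L^p}\le C\|u_0\|_{W^{1,p}}$ and
\[
\int_0^T\!\!\int\big(b^{n+2}+g^{p+2}\big)\,dx\,dt\le C\,\Gamma,\qquad\Gamma:=\int_{D_T}\big(|Du|^2+|u|^{\frac{2(n+2)}n}+f^a\big)\,dx\,dt .
\]
The quantity $\Gamma$ is independent of $h$ and almost surely finite. Lemma~\ref{apriori} yields, almost surely and for a.e.\ $t$,
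\[
\int_Q\Phi_\eps(U_h(t))\,dx\le C\,Y_{\eps,h}\exp\Big(C\,\Gamma+C\eps^{-1}\|U_h-U\|_{L^2(D'_T)}^2\Big),\qquad P(Y_{\eps,h}>\lambda)\le1/\lambda .
\]
As $h\to0$ we have $U_h\to U$ in $L^2(D'_T)$, and $U_h(t)\to U(t)$ in $L^2(D')$ for a.e.\ $t$. Let first $h=1/j\to0$ and then $\eps=1/i\to0$. This gives
\[
\esssup_t\int_Q|U(t)|^p\,dx\le C\,e^{C\Gamma}\,Y,\qquad Y:=\liminf_{i\to\infty}\,\liminf_{j\to\infty}\,Y_{1/i,1/j}.
\]
By Fatou's lemma $P(Y>\lambda)\le1/\lambda$, so $Y$ is almost surely finite.
\end{proof}

\section{Proof of the regularity result}\label{sec-proof}

It remains to choose the exponent $p$.

\begin{theorem}\label{main}
Assume \eqref{assA} and \eqref{assH} with $\nu>(n-2)/n$ and
\[
L_H^2<(L_H^*)^2:=\frac2{\kappa(n-1)}\Big(\Big[1-\Big(\frac{n-2}n\Big)^2\Big]^{\frac12}-\big[1-\nu^2\big]^{\frac12}\Big).
\]
Then there is $\alpha>0$ such that every weak solution $u$ of \eqref{eq} with $u_0\in W^{1,a-2}(D,\R^N)$ satisfies
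\[
P\big(\|u\|_{C^{0,\alpha}(D_c\times[0,T],\R^N)}<\infty\big)=1\qquad\text{for all }D_c\Subset D .
\]
For $n\ge3$ the exponent $\alpha$ depends only on $n$, $\nu$ and $a$. For $n=2$ it depends only on $\nu$, $a$ and $\kappa L_H^2$.
\end{theorem}

\begin{proof}
Put $\mu=[1-(\frac{n-2}n)^2]^{1/2}=2\sqrt{n-1}/n$. The assumption on $\nu$ says that $\mu>\delta$. For $s\ge1$,
\[
\frac{s^2+n-1}n-\delta s=\frac{(s-\sqrt{n-1})^2}n+(\mu-\delta)s\ge\mu-\delta .
\]
Equality requires $s=1=\sqrt{n-1}$. Hence
\[
2c(n)\ge2(\mu-\delta)=\kappa(n-1)(L_H^*)^2,
\]
with strict inequality if $n\ge3$. Since $c$ is continuous and $a-2>n$, some $p>n$ satisfies \eqref{pcond}, and it can be chosen in terms of $n,\nu,a$ and $\kappa L_H^2$. If $n\ge3$, we can choose $p\in(n,a-2]$ with $c(p)/(p-1)\ge(\mu-\delta)/(n-1)$. This $p$ depends only on $n,\nu,a$, and it satisfies \eqref{pcond} for all $L_H<L_H^*$. Proposition~\ref{grad} and Lemma~\ref{holder} now give the assertion.
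\end{proof}

\begin{remark}
Theorem~\ref{model} is the case $\kappa=\lambda_0/\lambda_1^2$, $\nu=\lambda_0/\lambda_1$, $a=q+2$ and $L_H=L_H^*/2$. We also note that H\"older continuity was obtained under the sole condition $\kappa(n-1)L_H^2<2c(n)$, which for $n\ge3$ is weaker than $L_H<L_H^*$.
\end{remark}

\section{Dependence of the exponent on the noise}\label{sec-plane}

We show that for $n=2$ the dependence of $\alpha$ on the noise cannot be removed. Here $Q_\rho\subset\R^2$ is the disc of radius $\rho$ centred at the origin.

\begin{proposition}
Let $n=n'=2$, $N=4$, $\kappa=1$, and let $\nu,\alpha\in(0,1)$. There exist $T>0$ and fields $A(t,z)$ and $H(z)=\sigma z$ which satisfy \eqref{assA} and \eqref{assH} with $f=f_H=0$ and $L_H=\sigma<L_H^*$, and a weak solution on $D=Q_2$ with smooth initial values, which with positive probability does not belong to $C^{0,\alpha}(Q_1\times[0,T])$.
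\end{proposition}

We first build a deterministic solution whose two complex components take turns in reproducing a fixed profile at a smaller scale. The device of writing a flux as a function of the solution is borrowed from \cite{Mo}, and the focusing is the classical lens effect for the Schr\"odinger equation. We then use the well-known cancellation between transport noise and a Laplacian, see \cite[Section 6]{BF}.

\begin{proof}
We identify $\R^4$ with $\C^2$ and write $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$.

\step{1} The profile. Let $q\neq0$ be a Schwartz function such that $\hat q$ is even, nonnegative and compactly supported, and put $\psi=-\partial_1^2q$. Since $\hat\psi\ge0$, the real function $\psi$ has a strict global maximum at $0$, with negative definite Hessian. Hence there are $\rho_1<\rho_2$ such that $\psi$ is uniformly concave on $Q_{\rho_2}$ and $\inf_{Q_{\rho_1}}\psi>\sup_{|x|\ge\rho_2}\psi\ge0$. Replacing $q$ by $q(s\,\cdot)$ with small $s$ enlarges these radii and shrinks the support of $\hat q$. So we may assume that
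\[
\Theta:=-q-i\partial_1q=\hat\chi/(2\pi i)\qquad\text{with }\chi\in C_0^\infty(Q_{\rho_1}).
\]
The profile is $\Psi=\partial_1\Theta$. It satisfies $\re\partial_1\Psi=\im\Psi=\psi$.

The norm $\tn v=\int(|\xi|+|\xi|^2)|\hat v|\,d\xi$ controls $Dv$ and $D^2v$ uniformly. Thus there are $\eta>0$ and $0<\ell_1<\ell_2$ such that $\tn{v-\Psi}\le2\eta$ implies
\begin{equation}\label{prof}
D^2\im v\le-\eta\ \text{ on }Q_{\rho_2},\qquad\re\partial_1v\ge\ell_2\ \text{ on }Q_{\rho_1},\qquad\re\partial_1v\le\ell_1\ \text{ outside }Q_{\rho_2}.
\end{equation}
Fix $\tau>0$ with $\tn{e^{t\Delta}\Psi-\Psi}\le\eta$ for $0\leq t\le\tau$. We call a pair $(v_1,v_2)$ of Schwartz functions \emph{admissible} if $\tn{v_1-\Psi}\le\eta$ and $\tn{v_2}\le\eta$.

\step{2} One stage. Let $\beta\in(0,1)$ and $K>1$ be chosen below. Constants $C$ depend on neither of them, nor on the admissible pair. Put $\phi=K^{-2}e^{-iK|x|^2/2}\chi$. Starting from an admissible pair, define for $t\in[0,\tau]$
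\[
v_1(t)=e^{t\Delta}v_1(0),\qquad v_2(t)=e^{tK^{-2}\Delta}v_2(0)+\frac{\beta t}\tau\,\partial_1\phi .
\]
Then $\partial_tv_2=K^{-2}\Delta v_2+\diverg J$, where $J=\frac\beta\tau(\phi-tK^{-2}\Delta\phi)e_1$ is supported in $Q_{\rho_1}$ and satisfies $|J|+|DJ|\le C\beta/K$.

The function $v_1(t)$ satisfies \eqref{prof}. Hence $\pi_t=D\im v_1(\cdot,t)$ maps $Q_{\rho_2}$ diffeomorphically onto its image, with $|D\pi_t^{-1}|\le1/\eta$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,\ell_1]$ and to $1$ on $[\ell_2,\infty)$. For $y=(y_1,y_2)\in\C^2$ set
\[
j(t,y)=\vartheta(\re y_1)\,J\big(\pi_t^{-1}(\im y),t\big),
\]
and $j=0$ if $\im y\notin\pi_t(Q_{\rho_2})$. This function is smooth, with $j(t,0)=0$ and $|D_yj|\le C\beta/K$. By \eqref{prof}, $j(t,Dv_1)=J$ on all of $\R^2$. Fix $\beta$ so that $|D_yj|\le1/K$. Then $v=(v_1,v_2)$ solves $\partial_tv=\diverg A_*(t,Dv)$ with
\[
A_*(t,z_1,z_2)=\big(z_1,\,K^{-2}z_2+j(t,z_1)\big).
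\]
On the interval $[\tau,\tau']$, where $\tau'=\tau+\frac1{2K}$, we continue the solution with $A_*(t,z)=(K^{-2}+i)z$. On both intervals
\begin{equation}\label{ell}
A_*(t,0)=0,\qquad|D_zA_*\xi|\le3|\xi|,\qquad D_zA_*\xi\cdot\xi\ge\tfrac12K^{-2}|\xi|^2 .
\end{equation}

The Schr\"odinger kernel gives
\[
e^{i\Delta/(2K)}\phi(x)=\frac K{2\pi i}\int e^{iK|x-y|^2/2}\phi(y)\,dy=K^{-1}e^{iK|x|^2/2}\,\Theta(Kx).
\]
So during the second interval $\partial_1\phi$ evolves into $\Psi_K(Kx)$, where $\Psi_K=e^{\Delta/(2K)}\partial_1\big(e^{i|\cdot|^2/(2K)}\Theta\big)$. As $K\to\infty$, $\Psi_K$ tends to $\Psi$ in the Schwartz space. Now exchange the components and rescale:
\[
(\tilde v_1,\tilde v_2)(x)=\beta^{-1}(v_2,v_1)(x/K,\tau').
\]
The linear flows used above do not increase $\tn\cdot$, and the dilation multiplies it by at most $1/K$. Hence
\[
\tn{\tilde v_1-\Psi}\le\tn{\Psi_K-\Psi}+\frac\eta{\beta K},\qquad\tn{\tilde v_2}\le\frac{\tn\Psi+\eta}{\beta K}.
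\]
Fix $K$ so large that the new pair is admissible and $\beta K^\alpha>1$.

\step{3} The cascade. Start from $(\Psi,0)$ and repeat Step 2 indefinitely. Put $t_0=0$ and $t_{k+1}=t_k+K^{-2k}\tau'$, so that $t_k\uparrow T_*<\infty$. Undo the exchanges, and place the $k$-th stage on $[t_k,t_{k+1})$ by replacing its solution and its flux with
\[
\beta^kv\big(K^kx,K^{2k}(t-t_k)\big)\qquad\text{and}\qquad(\beta K)^kA_*\big(K^{2k}(t-t_k),(\beta K)^{-k}z\big).
\]
This preserves the equation and \eqref{ell}. We obtain a solution, again called $v$, of a system $\partial_tv=\diverg A_*(t,Dv)$ satisfying \eqref{ell}. For $t<T_*$ it is Schwartz in $x$, and continuous and piecewise smooth in $t$. By the energy inequality $v\in V^2$, and $v$ extends weakly continuously to $t=T_*$, where we set $A_*(T_*,z)=z$. By \eqref{prof},
\begin{equation}\label{osc}
K^{\alpha k}\,\big|v(\rho_1K^{-k}e_1,t_k)-v(0,t_k)\big|\ge\ell_2\rho_1(\beta K^\alpha)^k\to\infty .
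\end{equation}

\step{4} The noise. By \eqref{ell}, for small $s>0$ there is $\delta'<\delta$ with
\[
|\delta\xi-sD_zA_*\xi|^2\le(\delta^2-s\delta K^{-2}+9s^2)|\xi|^2=\delta'^2|\xi|^2 .
\]
Choose $\sigma>0$ with $0<1-\delta-\sigma^2/2\le\delta-\delta'$, and set
\[
T=T_*/s,\qquad A(t,z)=\tfrac12\sigma^2z+sA_*(st,z),\qquad H(z)=\sigma z .
\]
Then $|\xi-D_zA\xi|\le\delta|\xi|$ and $\sigma^2<2(1-\delta)=(L_H^*)^2$. The other assumptions are immediate. By It\^o's formula, $u(x,t)=v(x+\sigma B_t,st)$ solves \eqref{eq} for $t<T$, and by weak continuity also at $t=T$. On the event $\{|\sigma B_T|<1\}$, which has positive probability, \eqref{osc} shows that no version of $u$ lies in $C^{0,\alpha}(Q_1\times[0,T])$.
\end{proof}

\end{document}
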